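\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{When Does Misspecified Learning Settle Down?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A learner updates a possibly misspecified model, and her beliefs affect the data she sees. We characterize the environments in which learning reaches equilibrium however beliefs feed back into data. The criterion is a rank: the number of directions in which the data can move the best-fitting parameter. If it is at most one, empirical frequencies approach equilibrium almost surely, whatever the number of parameters or actions. Otherwise, some feedback rule keeps them away from every equilibrium with positive probability, and in finite or smooth models convergence can fail with probability one. The same criterion is necessary and sufficient in Ellis and Spiegler's model of research under identifying assumptions, where stable beliefs may not exist.
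\end{abstract}

\maketitle

\section{Introduction}

Does a research community that selects its own evidence ever make up its mind? In the model of \citet{ES}, a researcher accepts a study when its identifying assumption looks plausible under her current beliefs. She then processes the result as though the assumption were exact. Beliefs determine which studies are accepted, and accepted studies determine beliefs. Ellis and Spiegler describe the beliefs to which this loop can converge, and give conditions under which they are wrong. They leave open whether it converges in general.

The same gap runs through the literature on misspecified learning. Its main solution concept, Berk--Nash equilibrium \citep{EP16}, describes steady states. Theorems showing that a steady state is reached either restrict the way beliefs affect behavior, or assume that something is one-dimensional: two models, two actions, or one identified parameter. Beyond these cases there are examples of cycles. One would like to know what the one-dimensional assumptions have in common, and how far a better argument could relax them.

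This paper answers both questions. Consider the map that sends each feasible distribution of the data to the parameters that fit it best. Its \emph{rank} is the largest number of independent directions to which it is sensitive at any one distribution. Our main result, which holds under a nondegeneracy condition on ties, is the following.
\begin{quote}
\emph{Learning approaches equilibrium almost surely under every feedback from beliefs to data if and only if the rank is at most one.}
\end{quote}
The rank depends only on the learner's likelihood and on the distributions she may face. We do not assume that the model is smooth or identified, or that the prior has any particular form.

When the rank is one, the best fit changes only across hyperplanes, and these hyperplanes do not meet. Almost all of them can be crossed in just one direction, so the data cannot travel in a loop. When the rank is two or more, there is a plane of distributions on which the maximized log-likelihood is shaped like a bowl. A feedback rule can push the data around the bowl and slightly uphill, so that they never reach the bottom. Such a rule can be continuous, or it can come from myopic payoff maximization. The failure survives small perturbations of the rule.

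We then return to identifying assumptions. Fix everything that is observable in the Ellis--Spiegler model. If the rank is at most one, research settles whatever the community thinks about latent variables, for every divergence and all but countably many standards of plausibility. If the rank is higher, a single binary latent variable can prevent it from settling. We also give an example without latent variables in which no stable belief exists.

\subsection*{Related literature}

The closest paper is \citet{EPY}. It approximates the frequency of actions by a differential inclusion, proves convergence for one-dimensional identified models, and gives a three-action cycle. We use its equilibrium notion, and its method of passing to continuous time, which builds on \citet{BHS}. \citet{LO} prove convergence of frequencies for a myopic agent with two actions, and give a counterexample with three. Other one-dimensional analyses include \citet{FRS}, \citet{HKS} and \citet{BH}. These papers allow features that we omit, and often describe the limit more finely. To our knowledge, no earlier work gives a condition on the statistical environment that is both necessary and sufficient.

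A second strand studies a given feedback rule. It includes the limit-point results of \citet{FLS}, the martingale conditions of \citet{FII}, the bounds of \citet{EP25}, and the analysis of Thompson sampling by \citet{DCQ}. These tools remain useful at higher rank, where our result shows that some restriction on feedback is unavoidable.

The geometry behind rank one is that of developable surfaces \citep{HN}. Claim \ref{cl:repel} is a variant of the nonconvergence theorems of \citet{Pem} and \citet{BD}. The example in Section \ref{sec:ring} borrows the mechanism of the ring oscillator of \citet{EL}.

\section{A Model}

Observations lie in a finite set $S$. The learner has a compact metric space $\Omega$ of parameters and a full-support prior $\mu_0$. Under $\omega$, she assigns log-likelihood $\ell_\omega(s)$ to the observation $s$, where $\ell_\omega\in\R^S$ is continuous in $\omega$. If $x_n\in\Delta(S)$ is the empirical frequency of the first $n$ observations, her belief is
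\[
\mu_n(d\omega)=\frac{e^{n\ell_\omega\cdot x_n}\mu_0(d\omega)}{Z_n},\qquad Z_n=\int e^{n\ell_\omega\cdot x_n}\,d\mu_0 .
\]
For $x\in\R^S$, let
\[
V(x)=\max_{\omega}\ell_\omega\cdot x,\qquad M(x)=\arg\max_\omega \ell_\omega\cdot x .
\]
We call the elements of $M(x)$ the \emph{best fits} at $x$. They minimize Kullback--Leibler (KL) divergence.

The true distribution of each observation lies in a set $X\subset\Delta(S)$ that is convex and open in its affine hull. Let $T$ be the linear space of directions of that hull. Interiors, hyperplanes and null sets are understood relative to it. After deleting observations that never occur, every $x\in X$ has full support. We call $(\ell,X)$ an \emph{environment}.

A \emph{feedback rule} is a correspondence $F$ from $\Delta(\Omega)$, with the weak* topology, to a compact subset of $X$. It has nonempty values and a closed graph. After $n$ observations, some $q_n\in F(\mu_n)$ is selected in any way that depends on the past, and $s_{n+1}$ is drawn from $q_n$. Define
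\[
\Gamma(x)=\conv\{q:\ q\in F(\mu)\text{ for some }\mu\in\Delta(M(x))\}.
\]

\begin{defn}
A distribution $x\in X$ is an \emph{equilibrium} if $x\in\Gamma(x)$. Learning \emph{settles} if the distance from $x_n$ to the set of equilibria tends to zero almost surely.
\end{defn}

Equilibria exist by Kakutani's theorem. We call $F$ \emph{decisive} if $\Gamma(x)$ is a singleton for almost every $x\in X$. This rules out ties in fit or in behavior that persist on a set of positive measure. If the best fit is unique almost everywhere, every continuous function $F$ is decisive.

\begin{defn}
A direction $v\in T$ is \emph{neutral} at $x\in X$ if $M(x+tv)=M(x)$ for all $t$ near zero. The neutral directions form a linear space $N(x)$ (Claim \ref{cl:segment}). The \emph{rank at $x$} is $\dim T-\dim N(x)$. The \emph{rank} of the environment is the maximum of this number over $X$.
\end{defn}

\subsection{Two examples}\label{sec:examples}

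\emph{A decision maker.} An observation consists of an action and its consequence. The value $\ell_\omega(s)$ is the log-likelihood of the consequence given the action. The rule $F$ maps a belief to the true distribution induced by the learner's policy, which may be myopic or forward-looking. Under an optimal policy, an equilibrium with a unique best fit is a Berk--Nash equilibrium.

\emph{Assumption-based learning.} In \citet{ES}, a context $\theta$ is drawn each period from a density on a compact convex set $\Theta$. A study would produce a statistic $s$ and a latent variable $u$, both with finite range. Their joint law $p(s,u|\theta,\omega)$ is continuous and has full support, and the law of $u$ does not depend on $(\theta,\omega)$. An identifying assumption is a context $\theta^*$. Let $D(\mu,\theta)$ be an f-divergence of the predicted law of $(s,u)$ under $\theta$ from the predicted law under $\theta^*$, given the belief $\mu$. The study is accepted if $D(\mu,\theta)\le K$, where $K>0$. The researcher then updates with $\ell_\omega(s)=\ln p(s|\theta^*,\omega)$. Let $\omega^*$ be the truth and write $x(\theta)=p_S(\cdot|\theta,\omega^*)$ for the true law of $s$. Counting only accepted studies, the next observation has distribution
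\begin{equation}\label{eq:ES}
\E\,[\,x(\theta)\mid D(\mu,\theta)\le K\,].
\end{equation}
We take $F$ to be the correspondence whose graph is the closure of the graph of \eqref{eq:ES}. A belief is \emph{stable} if the process converges to it with positive probability.

\subsection{Discussion}\label{sec:discussion}

The rank is easy to compute in regular cases. Call $x$ a \emph{smooth point} if $\Omega\subset\R^k$, the best fit $\hat\omega(x)$ is unique and interior, $\ell$ is smooth near it, and $\omega\mapsto\ell_\omega\cdot x$ has a negative definite Hessian there. By the implicit function theorem, $v$ is then neutral exactly when $\nabla_\omega(\ell_\omega\cdot v)=0$ at $\hat\omega(x)$. So the rank at $x$ is the rank of the Jacobian of $\hat\omega$ on $T$.

Settling concerns frequencies. At an equilibrium with several best fits, beliefs may keep oscillating among them \citep{Nyarko}. If learning settles and there are countably many equilibria, then $x_n$ converges, because its limit set is connected. Beliefs also converge if the best fit at the limit is unique.

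We never require $e^{\ell_\omega}$ to sum to one. Several learners who see the same data are therefore covered: add their log-likelihoods and multiply their priors. In Proposition \ref{prop:conv}, moreover, $X$ may extend beyond the simplex within its affine hull. Pure actions can thus be handled by enlarging $X$ slightly.

\section{Convergence}

\subsection{An Example: Rival hypotheses}

Let $S=\{1,2,3\}$, and let $X$ be the interior of the simplex. There are four hypotheses. Hypothesis $0$ is the uniform distribution. Hypothesis $i\in\{1,2,3\}$ puts probability $0.9$ on $i$ and $0.05$ on each other outcome. It fits at least as well as hypothesis $0$ exactly when $x(i)\ge\ln(20/3)/\ln18\approx0.656$. This cannot hold for two values of $i$ at once. The best fit therefore changes only across three disjoint segments, and the rank is one. Yet the data are two-dimensional, and the four regions are not arranged along a line.

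Now delete hypothesis $0$. The three rivals tie at the uniform distribution, where the rank is two. The results below show that learning always settles with the moderate hypothesis and can cycle without it. A larger model can thus be the safer one.

\subsection{A General Result}

\begin{prop}\label{prop:conv}
If the rank is at most one, then learning settles under every prior and every decisive feedback rule.
\end{prop}

The proof first divides $X$ into open regions where the best fit is constant and disjoint hyperplane sections, which we call leaves. If the feedback on a leaf is unambiguous and points to one side, the process cannot keep returning to it. The main difficulty is to exclude slow drift across the remaining leaves. An inequality that compares any two disjoint leaves does this.

\begin{cor}\label{cor:cases}
The rank is at most one in each of the following cases:
\begin{enumerate}
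\item[(a)] $\dim T\le1$, as with two actions, or with contamination that is linear in a scalar context;
\item[(b)] $\Omega\subset\R$ and the best fit is unique on $X$;
\item[(c)] $\Omega$ is finite and no point of $X$ has three best fits;
\item[(d)] $M(x)$ depends on $x$ only through one linear statistic.
\end{enumerate}
\end{cor}

Case (a) places no restriction on the learner's model. Case (b) needs no differentiability. Case (c) allows any finite number of hypotheses and outcomes, with no order among them.

\section{Cycles}

\subsection{An Example: A ring of contaminated experiments}\label{sec:ring}

We begin within the Ellis--Spiegler model. A community studies three effects, $\omega_1,\omega_2,\omega_3\in[-\frac12,\frac12]$. The threat to the validity of experiment $i$ depends on the effect measured by experiment $i-1$, with indices taken modulo three. A study runs a randomly chosen experiment $i$ and reports a sign $\sigma=\pm1$:
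\[
p(i,\sigma|\theta,\omega,\nu)=\tfrac16\bigl[1+\sigma\varepsilon\bigl(\omega_i+\theta_i\nu_i\,b(\omega_{i-1})\bigr)\bigr],\qquad b(w)=1+(8w)^4 .
\]
Here $0<\varepsilon\le1/600$, and the $\nu_i\in[0,2]$ are nuisance parameters. The prior is uniform, and so is the context $\theta\in[0,1]^3$. There are no latent variables. The identifying assumption is $\theta^*=0$, so beliefs about $\nu$ never change. The truth is $\omega_i=0$ and $\nu_i=1$ for all $i$.

Plausibility is measured by the $\chi^2$ divergence, with $K=\varepsilon^2/3$. Writing $m_i=\E_\mu[\omega_i]$ and $\bar b_i=\E_\mu[b(\omega_{i-1})]$, we have
\[
D(\mu,\theta)=\frac{\varepsilon^2}{3}\sum_i\frac{\theta_i^2\,\bar b_i^2}{1-\varepsilon^2m_i^2}.
\]
The accepted contexts form an octant of an ellipsoid inside the cube. An octant of the unit ball has centroid $(\frac38,\frac38,\frac38)$. Hence accepted studies of type $i$ indicate, on average, an effect of
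\begin{equation}\label{eq:ring}
h_i(\mu)=\E[\sigma/\varepsilon\mid i]=\frac{3\sqrt{1-\varepsilon^2m_i^2}}{8\,\bar b_i}.
\end{equation}
A high estimate of the first effect makes the community strict about the second experiment. The second estimate falls, which makes it lenient about the third. The third estimate rises, and this lowers the first.

\begin{prop}\label{prop:ring}
In this example there is a unique equilibrium, and beliefs almost surely do not converge. In particular, no stable belief exists.
\end{prop}

\subsection{A General Result}

Say that a feedback rule \emph{cycles} if there is $\delta>0$ such that, under every prior, with positive probability $x_n$ eventually stays at distance at least $\delta$ from all equilibria. Almost surely on that event, neither frequencies nor beliefs converge (see Section \ref{sec:prelim}). The term does not imply exact periodicity.

\begin{prop}\label{prop:cycle}
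Suppose that the rank is at least two.
\begin{enumerate}
\item[(i)] There are a continuous function $F^*$ and $\zeta>0$ such that every feedback rule whose values lie within $\zeta$ of $F^*$ cycles.
\item[(ii)] There are a finite menu of distributions in $X$ and a continuous payoff function of the menu item and $\omega$ such that myopic maximization of expected payoff cycles. If the best fit is unique almost everywhere, this rule can be taken decisive.
\item[(iii)] If $\Omega$ is finite, $F^*$ can be chosen to have a unique equilibrium while, under every prior, almost surely neither $x_n$ nor $\mu_n$ converges. The same holds if some smooth point has rank at least two, for every prior with a smooth positive density near its best fit.
\end{enumerate}
\end{prop}

Propositions \ref{prop:conv} and \ref{prop:cycle} give the characterization.

\begin{cor}\label{cor:iff}
Suppose that the best fit is unique for almost every $x\in X$. The following are equivalent:
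\begin{enumerate}
\item[(a)] the rank is at most one;
\item[(b)] learning settles under every prior and every decisive feedback rule;
\item[(c)] for some prior, learning settles under every continuous feedback function;
\item[(d)] for some prior, learning settles under every decisive rule that maximizes expected payoff myopically over a finite menu in $X$.
\end{enumerate}
\end{cor}

The corollary identifies the environments in which convergence is guaranteed. A particular rule may still converge at higher rank. For instance, a constant rule always settles.

\section{An Application: Identifying Assumptions}

The Ellis--Spiegler model does not allow arbitrary feedback, since acceptance must come from a divergence. The characterization nevertheless holds within it.

Fix the prior, the distribution of contexts, the assumption $\theta^*$, the truth $\omega^*$ and the law $p_S(\cdot|\theta,\omega)$ of the statistic. The prior is a product, so parameters that do not affect $p_S(\cdot|\theta^*,\cdot)$ keep their prior distribution. We integrate them out and let $\Omega$ index the others. Let $X$ be the relative interior of $\conv x(\Theta)$. We maintain two assumptions.
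\begin{enumerate}
\item[(A1)] $\Theta$ has nonempty interior and its density is positive. No neighborhood of $\theta^*$ is mapped by $x(\cdot)$ into a proper face of $\conv x(\Theta)$.
\item[(A2)] The best fit is unique for almost every $x\in X$.
\end{enumerate}
The condition on faces holds whenever $x(\cdot)$ is analytic. A \emph{latent structure} is any joint law $p(s,u|\theta,\omega)$ as in Section \ref{sec:examples} whose marginal on $S$ is the given one.

\begin{prop}\label{prop:ES}
If the rank is at most one, then for every latent structure and every f-divergence, learning settles for all but countably many $K$. If the rank is at least two, then there are a latent structure with binary $u$ and an open interval of values of $K$ for which the rule \eqref{eq:ES}, with KL divergence, cycles.
\end{prop}

Thus, at rank two or more, whether research settles can depend on assumptions about latent variables that no data can test. The values of $K$ in our construction may be large. In Section \ref{sec:ring}, by contrast, $K$ can be made arbitrarily small by scaling down the signal.

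When contexts are ordered by quality, rank one also delivers convergence of beliefs.

\begin{prop}\label{prop:beliefs}
Suppose that the rank is at most one and the best fit is unique on $X$. Let $\Theta=[0,1]$ and $\theta^*=0$. Suppose that for each $K$ the accepted contexts form an interval $[0,\bar\theta(\mu)]$, with $\bar\theta$ continuous. Then, for all but countably many $K$, beliefs over $\Omega$ converge almost surely to a point mass on the best fit of an equilibrium.
\end{prop}

The interval condition holds in the models that Ellis and Spiegler call regular, and in their binary contaminated experiment. Under the hypotheses of Proposition \ref{prop:beliefs}, stable beliefs exist and account for almost every history.

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

Let $\gap(\mu,x)=V(x)-\int\ell_\omega\cdot x\,d\mu$. This function is continuous and nonnegative, and it vanishes exactly when $\mu\in\Delta(M(x))$. The first claim is a uniform version of the argument of \citet{Berk}.

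\begin{claim}\label{cl:berk}
There are constants $\epsilon_n\to0$ such that, on every history,
\[
V(x_n)-\epsilon_n\le\tfrac1n\ln Z_n\le V(x_n),\qquad\gap(\mu_n,x_n)\le\epsilon_n .
\]
\end{claim}
\begin{proof}
Given $\epsilon>0$, choose $\rho>0$ so that $\ell_\omega$ varies by at most $\epsilon$ on each ball of radius $\rho$. By compactness and full support, these balls have prior mass at least some $m>0$. Integrating over a ball around a best fit gives $Z_n\ge m e^{n(V(x_n)-\epsilon)}$. The upper bound on $Z_n$ is immediate. Finally, $0\le D_{KL}(\mu_n\|\mu_0)=n\int\ell_\omega\cdot x_n\,d\mu_n-\ln Z_n$.
\end{proof}

\begin{claim}\label{cl:segment}
If $x'$ and $x''$ share a best fit, then $M=M(x')\cap M(x'')$ on the open segment between them. The set $N(x)$ is a linear space, and $M$ is constant near $x$ in $x+N(x)$.
\end{claim}
\begin{proof}
For $\lambda\in(0,1)$ we have $\ell_\omega\cdot(\lambda x'+(1-\lambda)x'')\le\lambda V(x')+(1-\lambda)V(x'')$, with equality exactly when $\omega\in M(x')\cap M(x'')$. This proves the first statement. It also shows that $V$ is affine on a segment exactly when the endpoints share a best fit. Consequently, if one parameter is a best fit throughout a relatively open convex set, $M$ is constant on that set. Now choose neutral directions $v_1,\dots,v_k$ that span the linear hull of $N(x)$. For small $t$, any $\omega\in M(x)$ is a best fit at all the points $x\pm tv_i$, and hence on their convex hull. So $M$ is constant on its relative interior.
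\end{proof}

Let $X_0\subset X$ be the compact convex hull of the range of $F$. Put $\bar x_n=\frac1n\sum_{k<n}q_k\in X_0$. The strong law for bounded martingale differences gives $x_n-\bar x_n\to0$ almost surely. On this event, Claim \ref{cl:berk} and the closed graph of $F$ imply:
\begin{equation}\label{eq:star}
\text{if }\bar x_n\to x\text{ and }q_n\to q\text{ along a subsequence, then }q\in\Gamma(x).
\end{equation}
Since $\Gamma(x)$ is compact and convex, the limit of $x_n$ is an equilibrium whenever it exists. Likewise, if $\mu_n\to\mu$, each limit point $x$ of $x_n$ lies in $\conv F(\mu)$ and has $\gap(\mu,x)=0$. It is therefore an equilibrium.

We also use Laplace's approximation \citep{KTK} in the following form. Suppose that the prior has a smooth positive density near the best fit of a smooth point. If $\phi$ is continuous on $\Omega$ and smooth near that best fit, then
\begin{equation}\label{eq:laplace}
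\int\phi\,d\mu_n=\phi(\hat\omega(x_n))+O(1/n),
\end{equation}
uniformly for $x_n$ in a neighborhood of the smooth point.

\subsection{Proof of Proposition \ref{prop:conv}}

Fix a history on which $x_n-\bar x_n\to0$. Let $L\subset X_0$ be the set of limit points of $\bar x_n$. It is compact, and it is connected because the steps tend to zero. We show that every point of $L$ is an equilibrium. The rest of the argument is deterministic.

\medskip\noindent\textbf{Step 1}: \emph{If $x$ has rank one, then $M$ and $N$ are constant on the leaf $H(x)=(x+N(x))\cap X$. Any two leaves are equal or disjoint.}

Let $A=\{x'\in H(x):M(x)\subset M(x')\}$. This set contains $x$ and is closed in $H(x)$. Take $x'\in A$ and $v\in N(x')$. By Claim \ref{cl:segment}, we can write $x=\lambda x'+(1-\lambda)x''$ with $\lambda\in(0,1)$ and $M(x'')=M(x)$. For small $t$, each $\omega\in M(x)$ is a best fit at $x'\pm tv$ and at $x''$, and hence at $x\pm\lambda tv$. Thus $v\in N(x)$.

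So $N(x')\subset N(x)$, and the two are equal because the rank at $x'$ is at most one. It follows that $M$ is constant near $x'$ in $H(x)$. Hence $A$ is also open, and $A=H(x)$. Being locally constant on a connected set, $M$ is constant on $H(x)$. Every point of $H(x)$ has rank one and the same leaf.

\medskip\noindent\textbf{Step 2}: \emph{Through each $x\in L$ there is a Lipschitz path $x(\cdot):\R\to L$ with $x(0)=x$ and $x(t)+\dot x(t)\in\Gamma(x(t))$ wherever $\dot x(t)$ exists.}

Let $y(\tau)=e^{-\tau}\int_0^{e^\tau}q_{\lfloor u\rfloor}\,du$. Then $y(\tau)-\bar x_{\lfloor e^\tau\rfloor}\to0$, and $y+\dot y=q_{\lfloor e^\tau\rfloor}$ almost everywhere. Choose $\tau_k\to\infty$ with $y(\tau_k)\to x$. By Arzel\`a--Ascoli, a subsequence of the paths $y(\tau_k+\cdot)$ converges locally uniformly to a Lipschitz path in $L$.

Fix $t$ and $\epsilon>0$. By \eqref{eq:star}, for small $h>0$ and large $k$, the vector $y+\dot y$ is within $\epsilon$ of the convex set $\Gamma(x(t))$ almost everywhere on $[\tau_k+t,\tau_k+t+h]$. Averaging and letting $k\to\infty$ shows that
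\[
\frac1h\Bigl(x(t+h)-x(t)+\int_t^{t+h}x(u)\,du\Bigr)
\]
is within $\epsilon$ of $\Gamma(x(t))$. Let $h\to0$, and then $\epsilon\to0$.

\medskip\noindent\textbf{Step 3}: \emph{Let $a$ be an affine function. Suppose that $a>0$ on $\Gamma(x)$ for every $x\in L$ with $a(x)=0$. Then $a$ has no zero in $L$.}

By \eqref{eq:star} and compactness, there is $\epsilon>0$ such that, for large $n$, $|a(\bar x_n)|\le\epsilon$ implies $a(q_n)\ge2\epsilon$. At such dates,
\[
a(\bar x_{n+1})-a(\bar x_n)=\frac{a(q_n)-a(\bar x_n)}{n+1}\ge\frac{\epsilon}{n+1}.
\]
If $a(\bar x_n)$ visits $[-\epsilon,\epsilon]$ at a late date, it therefore rises above $\epsilon$. Since the steps are small, it never again falls below $\epsilon/2$. So zero is not a limit point.

\medskip\noindent\textbf{Step 4}: \emph{If $L$ contains a point $x$ of rank zero, then $L=\{x\}$ and $x$ is an equilibrium.}

Let $C^+=\{x'\in X:M(x)\subset M(x')\}$. This set is convex and closed in $X$, and its interior $C$ contains $x$. By Claim \ref{cl:segment}, $M$ is constant on $C$. Since $F$ is decisive, $\Gamma$ equals a single point $q$ throughout $C$.

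Suppose that $x\ne q$. While the path from Step 2 remains in $C$, it equals $q+e^{-t}(x-q)$. Going backward in time, it must leave $C$, at a point $x^-\in L\cap C^+$. The point $x$ lies strictly between $x^-$ and $q$. The rank at $x^-$ is one, since otherwise $x^-\in C$. By Step 1, its leaf is contained in $C^+$ and misses $C$. Let $a$ be an affine function that vanishes on this leaf and is positive on $C$. Then $a(q)>a(x)>0$.

Take a small $\epsilon\in(0,a(x))$ and put $\lambda=\epsilon/a(x)$. If $x'\in X_0$ and $a(x')=\epsilon$, then $x''=(x'-\lambda x)/(1-\lambda)$ satisfies $a(x'')=0$. It is within $O(\epsilon)$ of $X_0$, so it lies in $X$ and hence in $C^+$. Therefore $x'=\lambda x+(1-\lambda)x''\in C$. Step 3, applied to $a-\epsilon$, now shows that $L$ misses $\{a=\epsilon\}$. But the path from $x^-$ to $x$ crosses this set, a contradiction.

Hence $x=q$. The same reasoning applies to every point of $L\cap C$, so $L\cap C=\{q\}$. Connectedness gives $L=\{q\}$.

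\medskip
From now on, all points of $L$ have rank one. Fix $\rho>0$ such that the closed $5\rho$-neighborhood $X_1$ of $X_0$ lies in $X$.

\medskip\noindent\textbf{Step 5}: \emph{There is a constant $C_1$ with the following property. If a nonconstant affine function $a$ vanishes on some leaf, and $x',x''\in X_1$ lie on a common leaf, then}
\begin{equation}\label{eq:harnack}
|a(x'')|\le C_1|a(x')| .
\end{equation}

Choose $\delta>0$ so that $x'+\delta(x'-x'')\in X$ for all $x',x''\in X_1$. If $x'$ and $x''$ share a leaf, this third point lies on it too. Because leaves are convex and do not meet, $a$ is either identically zero or of one strict sign on that leaf. If it is positive, then $(1+\delta)a(x')-\delta a(x'')>0$. The negative case is symmetric. Take $C_1=1+1/\delta$.

\medskip\noindent\textbf{Step 6}: \emph{Along any path from Step 2, $x(t)+\dot x(t)\in H(x(t))$ for almost every $t$.}

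Let $E$ be the set of times at which the derivative exists and the inclusion fails. Let $Z$ be the null set on which $\Gamma$ is not a singleton. Note that $\Gamma$ is constant on each leaf. If it is a singleton $\{q\}$ on a leaf that meets $L$, then Step 3 forces $q$ to lie on that leaf. Hence $H(x(t))\subset Z$ for every $t\in E$.

Let $n_t\in T$ be a unit normal to $H(x(t))$, and put $a_t(x')=n_t\cdot(x'-x(t))$. Split $E$ into finitely many sets $E'$ with two properties. First, the points $x(t)$, $t\in E'$, lie in one ball of radius $\rho$ centered in $X_0$. Second, there is a unit vector $v\in T$ with $|n_t\cdot v|\ge\frac12$ for all $t\in E'$. By Fubini's theorem, the ball contains a point $o$ such that the line $o+\R v$ meets $Z$ in a set of length zero.

For $t\in E'$, define $\phi(t)$ by $a_t(o+\phi(t)v)=0$. Then $|\phi(t)|\le4\rho$, so $o+\phi(t)v$ lies in $X_1$ and on $H(x(t))$. In particular, $\phi(E')$ is a null set. For $t,t'\in E'$ we have $a_t(o+\phi(t')v)=(\phi(t')-\phi(t))\,n_t\cdot v$. Applying \eqref{eq:harnack} in both directions on $H(x(t'))$ yields
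\[
\frac{|\phi(t')-\phi(t)|}{2C_1}\le|n_t\cdot(x(t')-x(t))|\le C_1|\phi(t')-\phi(t)| .
\]
By the first inequality, $\phi$ is Lipschitz. Extend it to a Lipschitz function on $\R$. Such a function has derivative zero almost everywhere on the preimage of a null set \citep{SV}. At any non-isolated $t\in E'$ where $\dot\phi(t)=0$, the second inequality gives $n_t\cdot\dot x(t)=0$. This contradicts $t\in E$. Isolated points are countable, so $E'$ is null.

\medskip\noindent\textbf{Step 7}: \emph{Every $x\in L$ is an equilibrium.}

Take the path through $x$, and a nonconstant affine function $a$ that vanishes on $H(x)$. Put $q(t)=x(t)+\dot x(t)\in X_0$. By Steps 5 and 6, for almost every $t$,
\[
\Bigl|\frac{d}{dt}a(x(t))\Bigr|=|a(q(t))-a(x(t))|\le(C_1+1)\,|a(x(t))| .
\]
Since $a(x(0))=0$, Gronwall's inequality gives $a(x(t))=0$ for all $t\in\R$. So $\Gamma(x(t))=\Gamma(x)$ for all $t$, and
\[
x=\int_{-\infty}^0e^tq(t)\,dt\in\Gamma(x).\qquad\square
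\]

\subsection{Proof of Corollary \ref{cor:cases}}

Cases (a) and (d) are immediate. In case (c), $M(x')\subset M(x)$ for $x'$ near $x$. Every direction that preserves the tie at $x$, if there is one, is therefore neutral. In case (b), $\hat\omega$ is continuous. On a small circle about zero in any plane of $T$, the odd function $v\mapsto\hat\omega(x+v)-\hat\omega(x-v)$ has a zero. That direction is neutral by Claim \ref{cl:segment}. So $N(x)$ meets every plane nontrivially and has codimension at most one. $\square$

\subsection{A nonconvergence result}

The next claim is used for Propositions \ref{prop:ring} and \ref{prop:cycle}(iii).

\begin{claim}\label{cl:repel}
Let $A$ be a matrix. Suppose that each eigenvalue has real part either positive or below $-\frac12$, and that at least one is of the first kind. Given $C,\sigma>0$, there are $\delta>0$ and $N_0$ with the following property. Let $z_n$ be an adapted process, let $N\ge N_0$, and let $\tau\ge N$ be a stopping time. Suppose that whenever $N\le n<\tau$, we have $|z_n|\le\delta$ and
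\[
z_{n+1}=z_n+\tfrac1n(Az_n+\rho_n+\xi_{n+1}).
\]
Here $\rho_n$ is known at date $n$, $|\rho_n|\le\delta|z_n|+C/n$, and $|\xi_{n+1}|\le C$. Conditionally on the past, $\xi_{n+1}$ has mean zero and covariance at least $\sigma I$. Then $\PP(\tau=\infty,\ z_n\to0)=0$.
\end{claim}
\begin{proof}
Write $z=u+v$ for the decomposition into the unstable and stable subspaces of $A$. Choose an inner product that makes them orthogonal and satisfies $\langle u,Au\rangle\ge\lambda|u|^2$ and $\langle v,Av\rangle\le-(\frac12+\lambda)|v|^2$ for some $\lambda>0$. Let $Q(z)=|u|^2-|v|^2$. After scaling down the inner product on the stable subspace, $\E_nQ(\xi_{n+1})\ge2\sigma'$ for some $\sigma'>0$. Put $Q_n=Q(z_n)$. For small $\delta$ and $N_0\le n<\tau$ with $N_0$ large, expanding the quadratic form gives
\begin{equation}\label{eq:Q}
\E_n\Delta Q_n\ge\frac{\lambda|z_n|^2+|v_n|^2}{n}+\frac{\sigma'}{n^2},\qquad|\Delta Q_n|\le C'\Bigl(\frac{|z_n|}{n}+\frac1{n^2}\Bigr).
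\end{equation}

Let $Y_n=nQ_n$, so that $\Delta Y_n=(n+1)\Delta Q_n+Q_n$. Then
\[
\E_n\Delta Y_n\ge\lambda|z_n|^2+\sigma'/n,\qquad|\Delta Y_n|\le C''(|z_n|+1/n).
\]
Since $e^{-s}\le1-s+s^2$ for $|s|\le1$, a small $\gamma>0$ satisfies $\E_ne^{-\gamma\Delta Y_n}\le1-\gamma\sigma'/(2n)$. Thus $e^{-\gamma Y_n}\mathbf 1_{\{n<\tau\}}$ is a nonnegative supermartingale whose mean tends to zero. Hence $Y_n\to\infty$ almost surely on $\{\tau=\infty\}$.

Suppose that $Y_n\ge\bar Y$, a large constant. Then $|z_n|\ge1/n$, so $s=\Delta Q_n/Q_n$ satisfies $|s|\le2C'|z_n|/Y_n\le\frac12$. By \eqref{eq:Q}, $\E_ns\ge\lambda|z_n|^2/Y_n\ge2\E_ns^2$. Since $(1+s)^{-1}\le1-s+2s^2$, we get $\E_n[1/Q_{n+1}]\le1/Q_n$. Start $1/Q_n$ at any date when $Y_n\ge\bar Y$, and stop it at $\tau$ or when $Y_n<\bar Y$. The result is a nonnegative supermartingale, so it is almost surely bounded. Therefore $Q_n$ almost surely does not tend to zero on $\{\tau=\infty\}$.
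\end{proof}

\subsection{Proof of Proposition \ref{prop:ring}}

By \eqref{eq:ring}, equilibria correspond to the solutions $w\in(0,\frac38]^3$ of
\[
\frac{w_i}{\sqrt{1-\varepsilon^2w_i^2}}=\frac{3}{8\,b(w_{i-1})},\qquad i=1,2,3 .
\]
These equations say that $w_i=\psi(w_{i-1})$ for a continuous, strictly decreasing function $\psi$. Its third iterate is also decreasing, so the only solution has $w_i=w^*$ for all $i$, where $w^*$ is the fixed point of $\psi$. The number $t=8w^*$ satisfies $t(1+t^4)>2.99$, so $t>1.1$. Therefore
\[
e:=\frac{w^*b'(w^*)}{b(w^*)}=\frac{4t^4}{1+t^4}>2.3,\qquad k:=\frac{(\varepsilon w^*)^2}{1-(\varepsilon w^*)^2}<0.01 .
\]

Let $n_i$ be the number of accepted studies of type $i$. Near the equilibrium frequency, which is a smooth point, the best fit $\hat w_i$ is the average of $\sigma/\varepsilon$ over those studies. A new study of type $i$ changes it by $(\sigma/\varepsilon-\hat w_i)/(n_i+1)$. Its expected change is thus
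\[
\frac{h_i(\mu_n)-\hat w_i}{3(n_i+1)} .
\]
By \eqref{eq:laplace}, $m_i=\hat w_i+O(1/n)$ and $\bar b_i=b(\hat w_{i-1})+O(1/n)$. Also, $3n_i/n$ is close to one. Hence $z_n=\hat w-(w^*,w^*,w^*)$ obeys the recursion in Claim \ref{cl:repel} while $x_n$ stays in a small neighborhood of the equilibrium, with
\[
(Az)_i=-(1+k)z_i-e\,z_{i-1}.
\]
The noise is bounded. Its covariance is bounded below because all six observations have probabilities bounded away from zero. The eigenvalues of $A$ are $-1-k-e<-\frac12$ and a complex pair with real part $e/2-1-k>0$.

Apply Claim \ref{cl:repel} for each large $N$, with $\tau$ the first exit from the neighborhood at or after $N$. It follows that $x_n$ converges to the equilibrium with probability zero. By Section \ref{sec:prelim}, beliefs converge with probability zero. $\square$

\subsection{Proof of Proposition \ref{prop:cycle}}\label{sec:cycleproof}

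Let $\hat x$ have rank at least two. Choose a plane $P\subset T$ with $P\cap N(\hat x)=\{0\}$, and let $\Pi$ be the orthogonal projection onto $P$.

\medskip\noindent\textbf{Step 1}: \emph{There are $x_0\in X$, $\gamma\in P$ and $\beta,r>0$ such that the disc $B=\{x_0+z:z\in P,\ |z|\le2r\}$ lies in $X$, and on it}
\[
V(x_0+z)\ge V(x_0)+\gamma\cdot z+\beta|z|^2 .
\]

Take a closed disc $B'\subset X$ centered at $\hat x$ in $\hat x+P$. The function $V$ is affine on no segment of $B'$ centered at $\hat x$. So $(\hat x,V(\hat x))$ is an extreme point of the compact convex set $\{(x,t):x\in B',\ V(x)\le t\le\max_{B'}V+1\}$. By Straszewicz's theorem, every extreme point of such a set is a limit of exposed points \citep[Theorem 18.6]{Rock}. Hence there are a point $\tilde x$ inside $B'$ and an affine function $a$ such that $V-a$ is nonnegative on $B'$ and vanishes only at $\tilde x$.

Choose $\beta>0$ so that $V(x)-a(x)-\beta|x-\tilde x|^2$ is positive on the boundary circle. This function attains its minimum over $B'$ at an inner point $x_0$. Expanding the square around $x_0$ proves the step.

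\medskip
Subtracting a fixed vector from every $\ell_\omega$ changes neither beliefs nor best fits. Every affine function on $x_0+P$ is the restriction of a linear one. We may therefore normalize so that $V(x_0)=0$ and $\gamma=0$. Define
\[
g(\mu)=\int\ell_\omega\,d\mu,\qquad G(\mu)=\Pi g(\mu),\qquad\Lambda=\max_\omega|\ell_\omega| .
\]
Since $g(\mu)\cdot x_0\le0$, every $x=x_0+z\in B$ and $\mu\in\Delta(M(x))$ satisfy
\begin{equation}\label{eq:uphill}
\Lambda|z|\ge G(\mu)\cdot z\ge V(x)\ge\beta|z|^2 .
\end{equation}
Set
\[
\kappa=\frac{\beta r}{2\Lambda}\le\frac12,\qquad c=\frac{\beta\kappa^2r^2}{8},\qquad\eta=\frac{c}{4r}\le\Lambda .
\]
Let $R$ rotate $P$ by the angle $\arccos\kappa$, so that $v\cdot Rv=\kappa|v|^2$. Define a correspondence with closed graph by
\[
F_0(\mu)=\begin{cases}\{x_0+rRG(\mu)/|G(\mu)|\}&\text{if }|G(\mu)|>\eta,\\ B&\text{otherwise.}\end{cases}
\]
Call a feedback rule $F$ \emph{$\zeta$-close} if every point of $F(\mu)$ is within $\zeta$ of $F_0(\mu)$, for all $\mu$.

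\medskip\noindent\textbf{Step 2}: \emph{For sufficiently small $\zeta>0$, the following hold.}
\begin{enumerate}
\item[(a)] \emph{Every equilibrium $x$ of a $\zeta$-close rule has $V(x)<c$.}
\item[(b)] \emph{If $x$ is within $2\zeta$ of $B$, $c\le V(x)\le2c$, $\gap(\mu,x)\le\zeta$, and $q$ is within $\zeta$ of $F_0(\mu)$, then $g(\mu)\cdot q\ge7c/4$.}
\end{enumerate}

First let $\zeta=0$. Take $x=x_0+z\in B$ with $V(x)\ge c$. By \eqref{eq:uphill}, every $\mu\in\Delta(M(x))$ has $|G(\mu)|\ge c/(2r)>\eta$. If $x$ were an equilibrium, then $z=rR\bar u$, where $\bar u$ is an average of the unit vectors $G(\mu)/|G(\mu)|$. This and \eqref{eq:uphill} give
\begin{equation}\label{eq:noeq}
\frac{\beta|z|^2}{\Lambda}\le\bar u\cdot z=\frac{\kappa|z|^2}{r}=\frac{\beta|z|^2}{2\Lambda}.
\end{equation}
So $z=0$, contradicting $V(x)\ge c$.

If also $V(x)\le2c$, then $|z|\le\kappa r/2$, and $|G|\ge2c/(\kappa r)$ by \eqref{eq:uphill}. For $q\in F_0(\mu)$,
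\[
g\cdot q=g\cdot x+G\cdot(q-x)=V(x)+\kappa r|G|-G\cdot z\ge c+\tfrac12\kappa r|G|\ge2c .
\]

Now suppose that (a) or (b) failed along a sequence $\zeta\to0$. In (a), Carath\'eodory's theorem lets us use at most $|S|$ beliefs for each equilibrium. Pass to convergent subsequences of the points, beliefs and weights. Continuity of $\gap$ and the closed graph of $F_0$ then contradict the case $\zeta=0$.

\medskip\noindent\textbf{Step 3}: \emph{For such $\zeta$, every $\zeta$-close rule cycles.}

Let $h_n=\ln Z_n$, and let $\xi_{k+1}$ be the indicator vector of $s_{k+1}$ minus $q_k$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
h_{k+1}-h_k=\ln\int e^{\ell_\omega(s_{k+1})}d\mu_k\ge g(\mu_k)\cdot q_k+g(\mu_k)\cdot\xi_{k+1}.
\end{equation}
A point of $B$ at distance $r$ from $x_0$ has $V\ge\beta r^2\ge32c$. Every finite sequence of observations has positive probability. So, for all large $N$, Claim \ref{cl:berk} shows that with positive probability $x_N$ is within $\zeta$ of $B$ and $h_N\ge2cN$. Take $N$ large enough that $\epsilon_k\le\min\{\zeta,c/4\}$ for $k\ge N$.

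By the Azuma--Hoeffding inequality and a union bound, the following event has conditional probability tending to one as $N\to\infty$: for all $n>N$,
\[
\Bigl|\sum_{k=N}^{n-1}\xi_{k+1}\Bigr|\le\zeta n,\qquad\Bigl|\sum_{k=N}^{n-1}g(\mu_k)\cdot\xi_{k+1}\Bigr|\le\frac{cn}{8}.
\]
On this event, $x_n$ stays within $2\zeta$ of the convex set $B$.

Suppose that $n>N$ is the first date with $h_n<5cn/4$. Let $j\in[N,n)$ be the last date before $n$ with $h_j\ge7cj/4$. For $j<k<n$, Claim \ref{cl:berk} gives $c\le V(x_k)\le2c$. Step 2(b) then gives $g(\mu_k)\cdot q_k\ge7c/4$. At $k=j$, this term is at least $-\Lambda$. Summing \eqref{eq:jensen},
\[
h_n\ge\tfrac74c(n-1)-\Lambda-\tfrac14cn>\tfrac54cn
\]
when $N$ is large. This is a contradiction.

Hence $V(x_n)\ge h_n/n\ge5c/4$ for all $n\ge N$. Since $V$ is $\Lambda$-Lipschitz, Step 2(a) shows that $x_n$ stays at distance at least $c/(4\Lambda)$ from every equilibrium.

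\medskip\noindent\textbf{Step 4}: \emph{Parts (i) and (ii).}

For any $\eta'\in(0,\eta]$, the continuous function
\[
F^*(\mu)=x_0+\frac{rRG(\mu)}{\max\{|G(\mu)|,\eta'\}}
\]
is a selection from $F_0$. Step 3 proves (i). The only equilibrium of $F^*$ is $x_0$, because \eqref{eq:noeq} also holds when $\bar u$ averages the vectors $G/\max\{|G|,\eta'\}$.

For (ii), take equally spaced unit vectors $e_1,\dots,e_J$ in $P$. Offer the distributions $x_0+re_j$, with payoffs $e_j\cdot R\Pi\ell_\omega+d_j$ for constants $d_j$. If $J$ is large and the $d_j$ are small, then every optimal $e_j$ is close to $RG/|G|$ whenever $|G|>\eta$. So the rule is $\zeta$-close. Suppose that the best fit is unique almost everywhere. Then items $i$ and $j$ tie on a positive-measure set of distributions for only countably many values of $d_i-d_j$. Avoiding these values makes the rule decisive.

\medskip\noindent\textbf{Step 5}: \emph{Part (iii).}

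By Section \ref{sec:prelim}, it suffices to show that $\PP(x_n\to x_0)=0$ under $F^*$.

Suppose that $\Omega$ is finite. Then $V$ is piecewise linear, so Step 1 implies $V(x_0+z)\ge\beta'|z|$ on $P$ for some $\beta'>0$. We can therefore perturb $\gamma$ slightly and lower $\beta$, so that Step 1 still holds and, after normalization, no $\Pi\ell_\omega$ is zero. Carry out the construction with these choices. The expected increment of $h_n$ is $\Phi(\mu_n)$, where
\[
\Phi(\mu)=\sum_sF^*(\mu)(s)\ln\int e^{\ell_\omega(s)}d\mu .
\]
For $\mu\in\Delta(M(x_0))$, Jensen's inequality gives
\[
\Phi(\mu)\ge g(\mu)\cdot F^*(\mu)=\frac{\kappa r|G(\mu)|^2}{\max\{|G(\mu)|,\eta'\}} .
\]
If $G(\mu)\neq0$, this is positive. If $G(\mu)=0$, then $\mu$ charges two parameters with different $\ell_\omega$, so Jensen's inequality is strict. Thus the continuous function $\Phi$ is positive on the compact set $\Delta(M(x_0))$. On the event $x_n\to x_0$, Claim \ref{cl:berk} and the strong law give $\liminf h_n/n>0$ almost surely. But $h_n/n\le V(x_n)\to0$ on that event. So it has probability zero.

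Suppose instead that $\hat x$ is a smooth point. Near $\hat x$, the function $V$ is smooth and $\nabla V(x)=\ell_{\hat\omega(x)}$. Its Hessian at $\hat x$ is $W=\Sigma^{\top}I^{-1}\Sigma$, where $\Sigma v=\nabla_\omega(\ell_\omega\cdot v)$ and $I$ is minus the Hessian of $\omega\mapsto\ell_\omega\cdot\hat x$, both evaluated at the best fit. By Section \ref{sec:discussion}, $W$ is positive definite on $P$. So Step 1 holds with $x_0=\hat x$.

Put $z_n=x_n-x_0$. By \eqref{eq:laplace}, $G(\mu_n)=\Pi Wz_n+O(|z_n|^2+1/n)$. Moreover,
\[
z_{n+1}=z_n+\frac{F^*(\mu_n)-x_n+\xi_{n+1}}{n+1}.
\]
Near $x_0$, this is the recursion of Claim \ref{cl:repel} on the space of vectors whose coordinates sum to zero, with $A=(r/\eta')R\Pi W-\mathrm{Id}$. The noise is nondegenerate there because $F^*$ has full support. The map $R\Pi W$ takes values in $P$, and on $P$ it has positive trace and positive determinant. For small $\eta'$, the matrix $A$ therefore has two eigenvalues with positive real part, and all its others equal $-1$. Claim \ref{cl:repel} completes the proof. $\square$

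\subsection{Proof of Proposition \ref{prop:ES}}

\noindent\textbf{Step 1}: \emph{The rule \eqref{eq:ES} is a feedback rule.}

The function $D$ is continuous and $D(\mu,\theta^*)=0$. By compactness, some neighborhood $O$ of $\theta^*$ is accepted under every belief. In particular, infinitely many studies are accepted almost surely. By (A1), $x_O=\E[x(\theta)|\theta\in O]$ lies in $X$. Every value of \eqref{eq:ES} lies in the set $\PP(O)x_O+(1-\PP(O))\conv x(\Theta)$, which is a compact subset of $X$.

\medskip\noindent\textbf{Step 2}: \emph{Rank at most one.}

By dominated convergence, \eqref{eq:ES} is continuous at any $\mu$ for which $\PP(D(\mu,\theta)=K)=0$. Draw $x$ uniformly from $X$, independently of $\theta$. The random variable $D(\delta_{\hat\omega(x)},\theta)$ is well defined by (A2), and it has countably many atoms. If $K$ is not an atom, Fubini's theorem shows that $F(\delta_{\hat\omega(x)})$ is a singleton for almost every $x$. Thus $F$ is decisive, and Proposition \ref{prop:conv} applies.

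\medskip
Now let the rank be at least two, and use the notation of Section \ref{sec:cycleproof}. It suffices to make \eqref{eq:ES} $\zeta$-close to $F_0$. This property passes to the closure of the graph.

\medskip\noindent\textbf{Step 3}: \emph{Groups of contexts.}

Let $e_1,\dots,e_J$ be equally spaced unit vectors in $P$, and put $x^j=x_0+\frac{\pi}{2}re_j\in B$. Each $x^j$ is a finite convex combination of points $x(\theta)$. Move these contexts slightly, so that they are distinct interior points different from $\theta^*$. Surround them with small closed balls whose probabilities are proportional to the weights. This gives disjoint compact sets $\Theta_1,\dots,\Theta_J$, none containing $\theta^*$. They have a common probability $m>0$, and $\E[x(\theta)|\Theta_j]$ is within $1/J$ of $x^j$.

Fix $\tau>0$ with $2\tau\le\eta\sin(2\pi/J)$. By Urysohn's lemma, there is a continuous function $\psi:\Theta\times\Omega\to[-1,1]$ such that:
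\begin{itemize}
\item $\psi(\theta^*,\omega)=-1$;
\item $\psi(\theta,\omega)=-(e_j\cdot R\Pi\ell_\omega+\tau)/(2\Lambda)$ for $\theta\in\Theta_j$;
\item $\psi=1$ at all other contexts, apart from an exceptional set of probability at most $m$.
\end{itemize}
A line contains at most two of the $e_j$. By compactness, there is therefore $\tau'\in(0,\tau)$ such that, for every $\mu$, at most two indices satisfy $|e_j\cdot RG(\mu)+\tau|\le\tau'$.

\medskip\noindent\textbf{Step 4}: \emph{The latent structure.}

Let $\alpha>0$ be half the minimum of $p_S$ over all its arguments. Fix $s^\circ\in S$ and $\epsilon\in(0,\frac14)$. Define a distribution $k(\cdot|\theta,\omega)$ on $S$ by
\[
k(s^\circ|\theta,\omega)=\epsilon+\tfrac14(1+\psi(\theta,\omega)),
\]
with the remaining mass spread equally over the other statistics. Set
\[
p(s,1|\theta,\omega)=\alpha k(s|\theta,\omega),\qquad p(s,0|\theta,\omega)=p_S(s|\theta,\omega)-\alpha k(s|\theta,\omega).
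\]
This law is continuous, has full support and has the required marginal on $S$. The probability of $u=1$ is always $\alpha$.

Every cell other than $(s^\circ,1)$ has probability bounded below, uniformly in $\epsilon$. Under $\theta^*$, that cell has probability $\alpha\epsilon$. Writing $\bar\psi=\int\psi(\theta,\omega)\,d\mu$, the KL divergence is thus
\[
D(\mu,\theta)=\frac{\alpha}{4}(1+\bar\psi)\ln\frac1\epsilon+O(1),
\]
uniformly in $(\mu,\theta)$ as $\epsilon\to0$. Take $\epsilon$ small, and take any $K$ within $1$ of $\frac\alpha4\ln\frac1\epsilon$. Then a context is accepted if $\bar\psi<-\tau'/(2\Lambda)$, and it is rejected if $\bar\psi>\tau'/(2\Lambda)$.

\medskip\noindent\textbf{Step 5}: \emph{The rule is $\zeta$-close when $J$ is large.}

Under any belief, every group with $e_j\cdot RG\ge0$ is accepted in full. There are at least $\lfloor J/2\rfloor$ such groups. At most two groups are accepted only in part, and the accepted contexts outside all groups have probability at most $m$. Hence \eqref{eq:ES} is within $O(1/J)$ of an average of the $x^j$, and so within $O(1/J)$ of $B$.

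Suppose that $|G|>\eta$, and put $v=RG/|G|$. Every group with $e_j\cdot v\le-\sin(2\pi/J)$ is rejected. Up to a set of probability at most $3m$, the accepted contexts are therefore the groups in the half-circle $e_j\cdot v\ge0$. The average of $e_j$ over this half-circle is $\frac2\pi v+O(1/J)$. So \eqref{eq:ES} equals $x_0+rv+O(1/J)$. The error terms are uniform in $\mu$ and do not depend on $m$, $\tau$ or $\epsilon$. Step 3 of Section \ref{sec:cycleproof} now shows that the rule cycles. $\square$

\subsection{Proof of Proposition \ref{prop:beliefs}}

For $t\in(0,1]$, let $y(t)=\E[x(\theta)|\theta\le t]$, which lies in $X$ by (A1). The rule $F(\mu)=y(\bar\theta(\mu))$ is continuous, and hence decisive. By Proposition \ref{prop:conv}, almost surely the connected limit set $L$ consists of equilibria. So $x=y(t(x))$ for all $x\in L$, where $t(x)=\bar\theta(\delta_{\hat\omega(x)})$ is continuous.

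Define $\Psi(t)=D(\delta_{\hat\omega(y(t))},t)$. This function does not depend on $K$. If $x\in L$ and $t(x)<1$, continuity of $D$ at the acceptance threshold gives $\Psi(t(x))=K$. The set $t(L)$ is an interval. Only countably many level sets of $\Psi$ contain a nondegenerate interval. For every other $K$, the set $t(L)$ is a point, and so is $L$. Claim \ref{cl:berk} then shows that beliefs converge to the point mass on its best fit. $\square$

\begin{thebibliography}{99}

\bibitem[Bena\"im et al.(2005)]{BHS} Bena\"im, M., J. Hofbauer and S. Sorin (2005). Stochastic approximations and differential inclusions. \emph{SIAM Journal on Control and Optimization} 44, 328--348.

\bibitem[Berk(1966)]{Berk} Berk, R. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.

\bibitem[Bohren and Hauser(2021)]{BH} Bohren, J. A. and D. Hauser (2021). Learning with heterogeneous misspecified models: Characterization and robustness. \emph{Econometrica} 89, 3025--3077.

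\bibitem[Brandi\`ere and Duflo(1996)]{BD} Brandi\`ere, O. and M. Duflo (1996). Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Annales de l'Institut Henri Poincar\'e (B)} 32, 395--427.

\bibitem[Dai et al.(2026)]{DCQ} Dai, X., D. Chen and Y. Qian (2026). Dynamic decision-making under model misspecification: A stochastic stability approach. arXiv:2602.17086.

\bibitem[Ellis and Spiegler(2025)]{ES} Ellis, A. and R. Spiegler (2025). Identifying assumptions and research dynamics. arXiv:2402.18713, version of January 2025.

\bibitem[Elowitz and Leibler(2000)]{EL} Elowitz, M. and S. Leibler (2000). A synthetic oscillatory network of transcriptional regulators. \emph{Nature} 403, 335--338.

\bibitem[Esponda and Pouzo(2016)]{EP16} Esponda, I. and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84, 1093--1130.

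\bibitem[Esponda and Pouzo(2025)]{EP25} Esponda, I. and D. Pouzo (2025). Berk--Nash rationalizability. arXiv:2505.20708.

\bibitem[Esponda et al.(2021)]{EPY} Esponda, I., D. Pouzo and Y. Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory} 195, 105260.

\bibitem[Frick et al.(2023)]{FII} Frick, M., R. Iijima and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90, 781--814.

\bibitem[Fudenberg et al.(2021)]{FLS} Fudenberg, D., G. Lanzani and P. Strack (2021). Limit points of endogenous misspecified learning. \emph{Econometrica} 89, 1065--1098.

\bibitem[Fudenberg et al.(2017)]{FRS} Fudenberg, D., G. Romanyuk and P. Strack (2017). Active learning with a misspecified prior. \emph{Theoretical Economics} 12, 1155--1189.

\bibitem[Hartman and Nirenberg(1959)]{HN} Hartman, P. and L. Nirenberg (1959). On spherical image maps whose Jacobians do not change sign. \emph{American Journal of Mathematics} 81, 901--920.

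\bibitem[Heidhues et al.(2021)]{HKS} Heidhues, P., B. K\H{o}szegi and P. Strack (2021). Convergence in models of misspecified learning. \emph{Theoretical Economics} 16, 73--99.

\bibitem[Kass et al.(1990)]{KTK} Kass, R., L. Tierney and J. Kadane (1990). The validity of posterior expansions based on Laplace's method. In \emph{Bayesian and Likelihood Methods in Statistics and Econometrics}, North-Holland.

\bibitem[Li and Oikonomou(2024)]{LO} Li, Y. and A. Oikonomou (2024). Dynamics and contracts for an agent with misspecified beliefs. arXiv:2405.20423.

\bibitem[Nyarko(1991)]{Nyarko} Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. \emph{Journal of Economic Theory} 55, 416--427.

\bibitem[Pemantle(1990)]{Pem} Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Annals of Probability} 18, 698--712.

\bibitem[Rockafellar(1970)]{Rock} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

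\bibitem[Serrin and Varberg(1969)]{SV} Serrin, J. and D. Varberg (1969). A general chain rule for derivatives and the change of variables formula for the Lebesgue integral. \emph{American Mathematical Monthly} 76, 514--520.

\end{thebibliography}
\end{document}
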